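\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath,enumerate,amsthm}
\usepackage[hmarginratio=2:2]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tr}{\operatorname{Tr}}
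\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Computing all elliptic curves with prescribed primes of bad reduction in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a probabilistic algorithm which lists the elliptic curves over a fixed number field with good reduction outside a finite set of primes $S$ in time $N^{o(1)}$, where $N$ is the product of the norms of these primes. The bound uses Vojta's height inequality, whose proof was recently announced, and no form of the Riemann hypothesis. Without Vojta's inequality we obtain a deterministic algorithm with running time $N^{O(1)}$.
\end{abstract}

\section{Introduction}

Fix a number field $K$. Let $S$ be a set of $s$ prime ideals of $K$, and let $N$ be the product of their norms, or $16$ if that is larger. Shafarevich proved that, up to isomorphism, only finitely many elliptic curves over $K$ have good reduction outside $S$. Cremona and Lingham \cite{CL} compute them from $S$--integral points on Mordell curves, which requires Mordell--Weil bases. Koutsianas \cite{Kou}, following a suggestion of Elkies, removed this requirement. He constructs all possible $2$--division fields by Kummer theory, shows that the Legendre invariant lies in a subgroup of the $S$--units of smaller rank, and solves
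\begin{equation}\label{unit}
\lambda+\mu=1
\end{equation}
with Baker's bounds and the sieves of de Weger, Wildanger and Smart (see \cite{Sma}). Further algorithms and implementations are given in \cite{vKM}, \cite{BGR} and \cite{AKM}.

As far as we know, no method has been proved to take less time than a fixed power of $N$, even for $K=\QQ$. Modular symbols require linear algebra in dimension comparable to the conductor. Over a general $K$, a search through the exponents allowed by Baker's bounds costs $N^{O(s)}$. The effective form of Vojta's inequality, recently announced by OpenAI \cite{OAI} and stated below as Theorem \ref{vojta}, reduces the cost of a direct search to $N^{O(1)}$. We bring the exponent down to zero.

\begin{theorem}\label{main}
There is a probabilistic algorithm which, given $S$, lists pairwise non--isomorphic elliptic curves over $K$ with good reduction outside $S$. The list is complete with probability at least $1-1/N$. For every $\varepsilon>0$ the expected running time is $O_{K,\varepsilon}(N^\varepsilon)$.
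\end{theorem}

No bound polynomial in $\log N$ is possible. If $K=\QQ$ and $S$ consists of the first $s$ primes, quadratic twists already give $2^s=N^{(\log2+o(1))/\log\log N}$ curves.

The proof of Theorem \ref{main} uses Theorem \ref{vojta} twice, to bound heights and to bound the number of equations to be solved. The rest of the argument is independent of it, and gives the following. Put
$$B=\left\lceil\exp\sqrt{\log N\log\log N}\right\rceil.$$

\begin{theorem}\label{second}
The following hold without Theorem \ref{vojta}.
\begin{enumerate}[(i)]
\item Given $S$ and $H\geq1$, a probabilistic algorithm lists curves with good reduction outside $S$ in expected time $2^{O(s)}\,\tau\,(HB)^{O(1)}$. With probability at least $1-1/N$ the list contains all those with $h(j)\leq H$. Here $\tau$, defined in (\ref{tau}), is the largest order of the $\ell$--torsion in the class groups of certain fields of bounded degree and discriminant $N^{O(1)}$, for six fixed primes $\ell$.
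\item A deterministic algorithm lists all elliptic curves over $K$ with good reduction outside $S$ in time $N^{O(1)}$.
\end{enumerate}
\end{theorem}

The algorithm keeps the three parts of \cite{Kou}, but the first two are carried out differently.
\begin{enumerate}
\item[$\bullet$] Find the fields in which (\ref{unit}) has to be solved. To construct $2$--division fields quickly one needs many small split primes in a quadratic extension that we do not control. We use instead six isogenies of the curve $y^2=x^3-1728$, arranged so that at least one always leads to a field with many small primes. In such a field we compute Selmer groups by index calculus.
\item[$\bullet$] Solve (\ref{unit}) in each field. We divide the solutions of each size into $2^{O(s)}$ types and compute a polynomial which vanishes on each type. Neither the unit group nor the class group is needed.
\item[$\bullet$] Recover the $j$--invariants, and from them the curves.
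\end{enumerate}

Several ideas come from earlier work. The passage from integral points to unit equations through an isogeny is classical (see \cite[Chapter IX]{Sil}). Ellenberg and Venkatesh \cite{EV} use the fact that one of two mirror quadratic fields has many small split primes, and Lenstra and Pomerance \cite{LP} avoid the Riemann hypothesis in factoring by varying a multiplier. Our choice among six isogenies is in the same spirit. The index calculus follows the pattern of Dixon \cite{Dix}. Under the extended Riemann hypothesis, subexponential class group algorithms are due to Hafner and McCurley \cite{HM} for imaginary quadratic fields and to de Boer, Pellet-Mary and Wesolowski \cite{BPW} in general. The division into types goes back to Mahler and Evertse \cite{Eve}. The auxiliary polynomial is that of Coppersmith \cite{Cop}, in the spirit of the number field version of Cohn and Heninger \cite{CH}. Vojta's inequality has been used to make points repel each other by McKinnon \cite{McK} and by Jeong, Oh and Park \cite{JOP}.

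Section 2 fixes notation and states the results we quote. Section 3 constructs the fields, and Section 4 solves the unit equations. Section 5 proves the two theorems, and Section 6 gives applications over $\QQ$.

The results are asymptotic, and the algorithm has not been implemented. We do not obtain a deterministic algorithm in Theorem \ref{main}, nor the sharper bound $N^{O(1/\log\log N)}$, which would follow from the same bound for $\tau$.

\section{Notation--Basic definitions}

For a number field $F$ we write $D_F$ for the absolute value of its discriminant, $d(F)=\log D_F/[F:\QQ]$, and $\Nm$ for the absolute norm. The absolute value $|\cdot|_v$ at a place $v$ extends the usual real or $p$--adic one. We let $n_v$ be the local degree and $\nu_v=n_v/[F:\QQ]$, so that the Weil height is $h(z)=\sum_v\nu_v\log\max(1,|z|_v)$. For a finite set $\Sigma$ of primes of $F$ and a prime number $\ell$, the Selmer group is
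$$F(\Sigma,\ell)=\{\alpha\in F^*/F^{*\ell}:\ \ell\mid\ord_\fP\alpha\text{ for all }\fP\notin\Sigma\}.$$
The usual exact sequence gives
\begin{equation}\label{selsize}
|F(\Sigma,\ell)|\leq\ell^{|\Sigma|+[F:\QQ]}\,|\Cl(F)[\ell]|.
\end{equation}

Implied constants may depend on $K$ and on the degrees of the fields considered, which are always bounded. We may increase $N$, so we assume that it exceeds a suitable computable constant. Note that $s=O(\log N/\log\log N)$. A field of bounded degree, unramified outside the rational primes below $S$ and a fixed finite set, has discriminant $N^{O(1)}$.

Time is measured in bit operations. Arithmetic with elements and ideals, factoring polynomials over number fields, and LLL--reduction take polynomial time (see \cite{Len}). An integer of size $N^{O(1)}$ can be factored in expected time $B^{O(1)}$ \cite{Dix}. So if a field of bounded degree is given by a monic integer polynomial with coefficients $N^{O(1)}$, we can find its ring of integers, and decompose a prime $p\leq N^{O(1)}$, in expected time $B^{O(1)}$. Deterministically these tasks take time $N^{O(1)}$. When we reduce a lattice for a real quadratic form, we first replace the form by a rational one which agrees with it up to a factor of $2$. Polynomial precision suffices for this in every case below.

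\begin{lemma}\label{box}
Let $F$ have degree $n$ and let $\fc$ be a fractional ideal. For $v\mid\infty$ let $r_v>0$, and write $\prod r_v^{n_v}=Z\Nm\fc$. There is a constant $c_n$ such that, if $Z\geq c_nD_F^{n/2}$, then both
$$\{\gamma\in\fc:|\gamma|_v\leq r_v\text{ for }v\mid\infty\}\quad\text{and}\quad\{\gamma\in\fc:r_v/2\leq|\gamma|_v\leq r_v\text{ for }v\mid\infty\}$$
have $\asymp Z/\sqrt{D_F}$ elements.
\end{lemma}

\begin{proof}
Divide the coordinate at $v$ by $r_v$. Then $\fc$ becomes a lattice of covolume $\asymp\sqrt{D_F}/Z$. Its first minimum is $\gg Z^{-1/n}$, because non--zero elements have norm at least $\Nm\fc$. By Minkowski's second theorem its last minimum is $\ll\sqrt{D_F}\,Z^{-1/n}$. So it has a fundamental domain of small diameter, and both counts are comparable to the reciprocal of the covolume.
\end{proof}

Put $k=K(\zeta_3)$. We fix six distinct primes $\ell_\zeta\equiv1\bmod 3$ which are unramified in $k$, indexed by the sixth roots of unity $\zeta\in\bmu_6$.

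In any non--zero ideal $\fa$ of $\OO_K$, LLL--reduction finds an element $\varpi\neq0$ whose conjugates are $O(\Nm\fa^{1/[K:\QQ]})$. Hence $\Nm(\varpi\fa^{-1})\leq c_K$ for a constant $c_K$. Let $S_0$ consist of the primes of $K$ which have norm at most $c_K$ or divide $6\prod\ell_\zeta$. Put $S'=S\cup S_0$, and let $\OO'$ be the ring of $S'$--integers. This is a principal ideal domain. Its unit group is generated by the $S_0$--units and one element $\varpi$ for each $\fp\in S\setminus S_0$. We thus obtain a set $\mathcal U$ of $12^{s+O(1)}$ representatives for $\OO'^*/\OO'^{*12}$, all of height $O(\log N)$. For $\delta\in\OO'^*$ we define
$$C_\delta:\ y^2=x^3-1728\,\delta,\qquad C=C_1.$$

\begin{proposition}\label{models}
Every $E/K$ with good reduction outside $S$ has a model
\begin{equation}\label{model}
y^2=x^3-27c_4x-54c_6
\end{equation}
with $(c_4,c_6)\in C_\delta(\OO')$ and $\delta\in\mathcal U$, and then $j(E)=c_4^3/\delta$. Given $j\in K$, all such curves with invariant $j$ can be listed in time $2^{O(s)}(h(j)+\log N)^{O(1)}$.
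\end{proposition}

\begin{proof}
Since $\OO'$ is principal and $6\in\OO'^*$, the curve has a short model over $\OO'$ with unit discriminant \cite[VIII.8.7]{Sil}. The discriminant of (\ref{model}) is $6^{12}\delta$, and rescaling multiplies $\delta$ by the twelfth power of any unit. Given $j$, we solve $c_4^3=j\delta$ and $c_6^2=(j-1728)\delta$ in $\OO'$ for each $\delta\in\mathcal U$. We then apply Tate's algorithm at the primes of $S_0\setminus S$ and remove isomorphic copies.
\end{proof}

The next statement was conjectured by Vojta \cite{Voj}. It is Theorem A of the preprint \cite{OAI}, and we quote it from \cite[Theorem 2.2]{JOP}. The truncated counting function $N^{(1)}(\Gamma,P)$ is the sum of $\log\Nm\fP/[F:\QQ]$ over the primes $\fP$ of the field of definition $F$ of $P$, away from a fixed finite set of places, at which $P$ meets $\Gamma$ on a fixed model.

\begin{theorem}[\cite{OAI}]\label{vojta}
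Let $W$ be a smooth projective variety over a number field $k_0$, let $\Gamma$ be a reduced divisor with normal crossings, and let $A$ be a big line bundle. Given $r\geq1$ and a rational $\eta>0$, one can compute a proper closed subset $Z\supset\Gamma$ and a constant $c$ such that
$$h_{K_W+\Gamma}(P)\leq N^{(1)}(\Gamma,P)+d(k_0(P))+\eta\,h_A(P)+c$$
for all $P\notin Z$ with $[k_0(P):k_0]\leq r$.
\end{theorem}

If $e_1,e_2,e_3$ are the roots of the cubic in (\ref{model}), then the $e_i-e_j$ are units outside $S'$. So $\lambda=(e_1-e_3)/(e_1-e_2)$ and $\mu=1-\lambda$ solve (\ref{unit}) in units outside $S'$ of the $2$--division field $K(E[2])$, which has discriminant $N^{O(1)}$. Moreover
\begin{equation}\label{jl}
j(E)=2^8(\lambda^2-\lambda+1)^3/(\lambda\mu)^2.
\end{equation}

\begin{proposition}\label{heights}
We have $h(\lambda)\leq N^{O(1)}$. By Theorem \ref{vojta} we have $h(j(E))=O(\log N)$. The constants are computable.
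\end{proposition}

\begin{proof}
Consider (\ref{unit}) in a field $L$, for a set of $t$ places which contains the infinite ones. Let $P$ be the largest norm of a prime in the set and $R$ the corresponding $S$--regulator. By Gy\H{o}ry and Yu \cite[Theorem 1]{GY}, the solutions have height at most $(2t)^{ct}PR\max(1,\log R)$, with a computable $c$ depending only on $[L:\QQ]$. Here $t=O(s+1)$ and $R\leq D_L^{O(1)}\prod\log\Nm\fP$, so the bound is $N^{O(1)}$.

For the second claim apply Theorem \ref{vojta} to $\PP^1$ with $\Gamma=\{0,1,\infty\}$, $A=\OO(1)$ and $\eta=1/2$. The set $Z$ is finite and computable, so $h(\lambda)=O(\log N)$. Now use (\ref{jl}).
\end{proof}

\section{Computation of Division Fields}

\subsection{Choice of the isogeny}

The ring $\ZZ[\zeta_3]$ acts on each $C_\delta$ over $k$, with $[\zeta](x,y)=(\zeta^2x,\zeta^3y)$ for $\zeta\in\bmu_6$. Each of our six primes splits as $\ell=\pi\bar\pi$, and $C_\delta[\ell]=C_\delta[\pi]\oplus C_\delta[\bar\pi]$ with both summands of order $\ell$. The group $G_k=\Gal(\bar k/k)$ acts on $C[\pi]$ through a character $\psi_\pi$ with values in $(\ZZ[\zeta_3]/\pi)^*$.

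\begin{lemma}\label{onto}
There are primes $\pi_\zeta\mid\ell_\zeta$ such that $(\psi_{\pi_\zeta})_\zeta:G_k\to\prod_\zeta(\ZZ[\zeta_3]/\pi_\zeta)^*$ is surjective.
\end{lemma}

\begin{proof}
The curve $C$ has good ordinary reduction at a prime of $k$ above $\ell=\ell_\zeta$. The kernel of reduction in $C[\ell]$ is a submodule of order $\ell$, so it is $C[\pi_\zeta]$ for some $\pi_\zeta\mid\ell$. Inertia acts on it by the cyclotomic character, which is surjective on inertia because $\ell$ is unramified in $k$. The same inertia group acts trivially on $C[\ell']$ for the other five primes $\ell'$. So the image contains each factor.
\end{proof}

For $\delta\in\mathcal U$ we put $M_{\delta,\zeta}=k(C_\delta[\pi_\zeta])$.

\begin{proposition}\label{smallprimes}
For every $\delta\in\mathcal U$, at least one of the six fields $M_{\delta,\zeta}$ has at least $B/(\log B)^2$ prime ideals of norm at most $B$.
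\end{proposition}

\begin{proof}
Let $u^6=\delta$, and let $\iota:C\to C_\delta$ be the isomorphism $(x,y)\mapsto(u^2x,u^3y)$. With $\chi(g)=g(u)/u$ we have $g(\iota T)=\iota([\chi(g)]\,gT)$. So $G_k$ acts on $C_\delta[\pi]$ through $\chi\psi_\pi$.

Let $\mathcal P$ be the set of primes of $k$ whose Frobenius satisfies $\psi_{\pi_\zeta}(\mathrm{Frob})=\zeta^{-1}$ for all six $\zeta$. This set does not depend on $\delta$ or $S$. By Lemma \ref{onto} and Chebotarev's theorem in a fixed extension, it has $\gg B/\log B$ members of norm at most $B$. Only $O(\log N)$ of them lie above $S'$. Each of the others splits completely in $M_{\delta,\zeta}$ for $\zeta=\chi(\mathrm{Frob})$. Some value of $\zeta$ occurs for at least a sixth of them.
\end{proof}

Any of the six fields can be used for a descent. Write $\pi=\pi_\zeta$ and $\ell=\ell_\zeta$. Fix a generator $T_1$ of $C[\bar\pi]$ and put $T_2=2T_1$, so that $T_2\neq O,\pm T_1$. Let $\varphi$ be the rational function with $x([\bar\pi]Q)=\varphi(x(Q))$ on $C$, and define
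$$J_\zeta(Z)=\varphi\bigl(x(T_1)+Z\,(x(T_2)-x(T_1))\bigr)^3.$$
This is a fixed non--constant rational function over $k(C[\ell])$. It takes the place of (\ref{jl}).

\begin{theorem}\label{descent}
Let $M=M_{\delta,\zeta}$, let $\Sigma$ be the set of its primes above $S'$, and let $P\in C_\delta(\OO')$. Then there are $\alpha\in M(\Sigma,\ell)$ and
$$\lambda\in L_\alpha:=k(C[\ell],\delta^{1/6},\alpha^{1/\ell})$$
such that $\lambda$ and $1-\lambda$ are units outside $S'$ and $J_\zeta(\lambda)=x(P)^3/\delta$.
\end{theorem}

\begin{proof}
The Weil pairing $C_\delta[\bar\pi]\times C_\delta[\pi]\to\bmu_\ell$ is perfect, and the points of $C_\delta[\pi]$ are rational over $M$. Hence $C_\delta[\bar\pi]\simeq\bmu_\ell$ over $M$. Choose $Q'$ with $[\bar\pi]Q'=P$. The cocycle $g\mapsto gQ'-Q'$ defines a class $\alpha\in H^1(M,\bmu_\ell)=M^*/M^{*\ell}$. Outside $\Sigma$ the curve has good reduction and $\ell$ is a unit, so the class is unramified there and $\alpha\in M(\Sigma,\ell)$. The field $L_\alpha$ contains $M$ and $\bmu_\ell$, and the class becomes trivial over it. So the cocycle vanishes on $G_{L_\alpha}$, and $Q=\iota^{-1}Q'$ lies in $C(L_\alpha)$.

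Reduce modulo a prime of $L_\alpha$ outside $S'$. The point $[\bar\pi]Q=\iota^{-1}P$ does not reduce to $O$, so $Q$ does not reduce into $C[\bar\pi]$. Reduction is also injective on $C[\bar\pi]$. Therefore $x(Q)$, $x(T_1)$ and $x(T_2)$ are integral and have distinct reductions. The number
$$\lambda=\frac{x(Q)-x(T_1)}{x(T_2)-x(T_1)}$$
has the required properties.
\end{proof}

\subsection{Selmer groups of fields with many small primes}

\begin{theorem}\label{selmer}
Fix $n$ and a prime $\ell$. Let $M$ be a field of degree $n$, given by a monic integer polynomial with coefficients $N^{O(1)}$, and let $\Sigma$ be a set of primes whose norms have product $N^{O(1)}$. Suppose that $M$ has at least $B/(\log B)^2$ primes of norm at most $B$. Then a probabilistic algorithm lists the elements of a subgroup of $M(\Sigma,\ell)$, by representatives of height $O(\log N)$, in expected time $|M(\Sigma,\ell)|\,B^{O(1)}$. With probability at least $1-e^{-B}$ the subgroup is the whole group.
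\end{theorem}

We do not assume that the small primes generate the class group. Write $D=D_M$. Let $T$ consist of $\Sigma$ and the primes of norm at most $B$, and put $V=M(T,\ell)$. Let $u$ be the least positive integer with $X:=B^u\geq c_nD^{n/2}$. Then $X\leq N^{O(1)}$ and $u=O(\log N/\log B)$. Let $\Psi$ be the number of integral ideals of norm at most $X$ which are supported on $T$. Products of $u$ small primes give
\begin{equation}\label{smooth}
\Psi\geq\frac1{u!}\left(\frac B{(\log B)^2}\right)^u\geq XB^{-O(1)},
\end{equation}
since $u\log\log N=O(\log B)$. A \emph{trial} consists of the following steps.
\begin{enumerate}[(1)]
\item Choose an integral ideal $\fa$, in such a way that every ideal of norm at most $X$ has probability $\gg X^{-1}(\log X)^{-n}$.
\item Choose $\fg=\prod_{\fP\in T}\fP^{e_\fP}$, with the $e_\fP$ independent and uniform in $\{0,\dots,\ell-1\}$. Put $\fii=\fa^\ell\fg$ and $R=2^\ell(X\Nm\fii)^{1/n}$.
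\item Choose $\beta\in\fii$, in such a way that every element with $\max_{v\mid\infty}|\beta|_v\leq R$ has probability $\gg\sqrt D/X$.
\item If $\beta\neq0$ and $\beta\fii^{-1}$ is supported on $T$, return $\beta\in V$.
\end{enumerate}

For (1), choose $n$ integers $m_i$ independently: first $k_i$ uniformly in $[0,\lceil\log_2X\rceil]$, then $m_i$ uniformly in $[1,2^{k_i}]$. Each $m\leq X$ occurs with probability $\gg1/(m\log X)$. Factor the $m_i$. Number the primes above each $p$ by a fixed rule as $\fP_1(p),\fP_2(p),\dots$, and let $\fa=\prod_{i,p}\fP_i(p)^{\ord_pm_i}$, omitting primes which do not exist. Every ideal of norm at most $X$ arises from a tuple with $\prod m_i\leq X$.

For (3), compute an LLL--reduced basis $b_1,\dots,b_n$ of $\fii$. Then $\prod\|b_i\|\asymp\sqrt D\,\Nm\fii$ and $\|b_i\|\gg\Nm\fii^{1/n}$, so $\|b_i\|\ll\sqrt D\,\Nm\fii^{1/n}\ll R$. The elements in question have $i$--th coordinate $O(R/\|b_i\|)$. We sample uniformly from this box of $O(X/\sqrt D)$ coordinate vectors. Thus a trial takes expected time $B^{O(1)}$.

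\begin{lemma}\label{hit}
A trial returns each element of $V$ with probability at least $\ell^{-|T|}B^{-O(1)}$.
\end{lemma}

\begin{proof}
Let $\theta$ represent the element, and let $\fb$ be one of the $\Psi$ ideals above. There are a unique $\fg$ as in (2) and a fractional ideal $\fc$ with $(\theta)=\fc^\ell\fg\fb$. Put $r_v=\varrho\,|\theta|_v^{-1/\ell}$, with $\varrho$ chosen so that $\prod r_v^{n_v}=X/\Nm\fc$. By Lemma \ref{box} there are $\gg X/\sqrt D$ elements $\gamma\in\fc^{-1}$ with $r_v/2\leq|\gamma|_v\leq r_v$ for all $v\mid\infty$.

For each of them put $\fa=\gamma\fc$ and $\beta=\theta\gamma^\ell$. Then $\fa$ is integral, $\Nm\fa\leq X$, and $(\beta)=\fa^\ell\fg\fb$. The numbers $|\beta|_v$ for $v\mid\infty$ agree up to a factor $2^\ell$, so they are at most $2^\ell\Nm(\beta)^{1/n}\leq R$. The triple $(\fa,\fg,\beta)$ determines $\fb$, and it determines $\gamma$ up to an $\ell$--th root of unity. So $\gg\Psi X/\sqrt D$ triples return the class of $\theta$. Each has probability
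$$\gg X^{-1}(\log X)^{-n}\cdot\ell^{-|T|}\cdot\sqrt D/X,$$
and (\ref{smooth}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selmer}]
The $T$--units show that $|V|\geq\ell^{|T|}$. At least half of $V$ lies outside any proper subspace. So by Lemma \ref{hit} a trial returns an element outside a given proper subspace with probability at least $B^{-O(1)}$. The lemma also gives $|V|\leq\ell^{|T|}B^{O(1)}$, so $\dim V\leq B^{O(1)}$. Hence after $B^{O(1)}$ trials the returned elements span $V$ with probability at least $1-e^{-B}$.

The group $M(\Sigma,\ell)$ is the kernel of the valuation map $V\to\mathbb F_\ell^{\,T\setminus\Sigma}$. Linear algebra gives generators for its intersection with the span, of bit length $B^{O(1)}$. We adjoin these one at a time to a list of group elements, discarding a generator if its quotient by a listed element is an $\ell$--th power.

Every element $\alpha$ formed in this way comes with a factorization $(\alpha)=\fc^\ell\mathfrak t$, where $\mathfrak t$ is a product of primes of $\Sigma$ with exponents in $[0,\ell)$. Reducing $\fc^{-1}$ with the weights $|\alpha|_v^{1/\ell}$ gives $0\neq\gamma\in\fc^{-1}$ such that the conjugates of the algebraic integer $\alpha\gamma^\ell$ are $O((D^{\ell/2}\Nm\mathfrak t)^{1/n})$. We replace $\alpha$ by $\alpha\gamma^\ell$.
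\end{proof}

\section{Solving $S$--unit equations}

In this section logarithms, including those in the height, are to base $2$.

\begin{theorem}\label{solver}
Let $L$ be a field of fixed degree $n$, given with a basis of $\OO_L$. Let $S_L$ be a finite set of primes of $L$, and let $H\geq1$. A deterministic algorithm lists a set of solutions of (\ref{unit}) in $S_L$--units which contains all those with $h(\lambda)\leq H$. Its running time is $2^{O(|S_L|)}$ times a polynomial in $H$ and the length of the input.
\end{theorem}

Let $\mathcal V$ consist of $S_L$ and the infinite places, and put $t=|\mathcal V|$. To a solution we attach the vector $x=(\lambda,\mu,-1)$. We write $|x|_v=\max_i|x_i|_v$ and $h(x)=\sum_v\nu_v\log|x|_v$, so that $h(\lambda)\leq h(x)\leq h(\lambda)+1$.

\begin{definition}
A \emph{type} consists of an integer $b$ with $8n+12<b\leq H+1$ and, for each $v\in\mathcal V$, an index $i(v)\in\{1,2,3\}$ and a non--negative integer multiple $a_v$ of $b/2t$, such that
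$$\tfrac52b-1\leq\sum_va_v\leq6b.$$
A solution has this type if $h(x)<b+1$ and $\nu_v\log(|x|_v/|x_{i(v)}|_v)\geq a_v$ for all $v\in\mathcal V$.
\end{definition}

\begin{lemma}\label{types}
There are at most $(H+1)2^{O(t)}$ types. Every solution with $h(\lambda)\leq H$ and $h(x)\geq8n+13$ has a type.
\end{lemma}

\begin{proof}
For each $b$ there are at most $3^t\binom{13t}t$ choices. Put $l_{v,i}=\nu_v\log(|x|_v/|x_i|_v)\geq0$. These numbers vanish outside $\mathcal V$, and $\sum_vl_{v,i}=h(x)$ for each $i$ by the product formula. Let $i(v)$ be an index for which $l_{v,i}$ is largest. As $x_1+x_2+x_3=0$, the other two values are $0$ if $v$ is finite, and have sum at most $\nu_v$ if $v$ is infinite. Hence
$$3h(x)-1\leq\sum_vl_{v,i(v)}\leq3h(x).$$
Take $b=\lfloor h(x)\rfloor$ and round each $l_{v,i(v)}$ down to a multiple of $b/2t$. The total loss is at most $b/2$.
\end{proof}

\begin{proposition}\label{aux}
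Given a type, we can compute in polynomial time a non--zero polynomial over $L$ which vanishes at $\lambda$ for every solution of that type.
\end{proposition}

\begin{proof}
Put $m=\lceil\log D_L\rceil+1$. For $\fP\in S_L$ let $e_\fP$ be the least integer with $\Nm\fP^{e_\fP}\geq2^{na_\fP}$, and put $\fa_i=\prod_{i(\fP)=i}\fP^{e_\fP}$. For $v\mid\infty$ put $R_v=2^{a_v/\nu_v}$. Let $x$ be a solution of the given type. Since valuations are integers, $\ord_\fP x_{i(\fP)}\geq e_\fP+\min_j\ord_\fP x_j$. At infinite places, $|x_{i(v)}|_v\leq|x|_v/R_v$.

In the space of forms of degree $m$ on the plane $X_1+X_2+X_3=0$, consider the lattice
$$\Lambda=\sum_{k_1+k_2+k_3=m}\fa_1^{-k_1}\fa_2^{-k_2}\fa_3^{-k_3}\,X_1^{k_1}X_2^{k_2}X_3^{k_3}.$$
It has rank $n(m+1)$ over $\ZZ$. Fix $j(v)\neq i(v)$ for each $v\in\mathcal V$. For $v\mid\infty$ expand a form as $F=\sum_kc_{v,k}X_{i(v)}^kX_{j(v)}^{m-k}$, and define
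$$\|F\|^2=\sum_{v\mid\infty}n_v\sum_{k=0}^m|c_{v,k}|_v^2\,R_v^{-2k}.$$
For $F\in\Lambda$ we then have
\begin{equation}\label{local}
|F(x)|_v\leq|x|_v^m\quad(v\nmid\infty),\qquad|F(x)|_v\leq(m+1)\|F\|\,|x|_v^m\quad(v\mid\infty).
\end{equation}

Any two of the $X_i$ are related to any other two by a matrix in $\mathrm{GL}_2(\ZZ)$. The localization of $\Lambda$ at $\fP\in S_L$ is $\bigoplus_k\fP^{-ke_\fP}X_{i(\fP)}^kX_{j(\fP)}^{m-k}$. So the covolume of $\Lambda$ is $D_L^{(m+1)/2}\,\Theta^{-m(m+1)/2}$, where
$$\Theta=\Nm(\fa_1\fa_2\fa_3)\prod_{v\mid\infty}R_v^{n_v}\geq2^{n(5b/2-1)}.$$
All these data have polynomial bit length. LLL--reduction therefore finds, in polynomial time, a non--zero $F\in\Lambda$ with
$$\log\|F\|\leq n(m+1)+\frac{\log D_L}{2n}-\frac m2\left(\frac52b-1\right)\leq m\left(2n+1-\frac54b\right).$$
If $F(x)\neq0$, the product formula and (\ref{local}) give
$$0\leq m(b+1)+\log(m+1)+\log\|F\|\leq m\left(2n+3-\frac b4\right)<0,$$
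which is impossible. So $F(Z,1-Z,-1)$ is the required polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solver}]
The solutions with $h(x)<8n+13$ are roots of a fixed finite set of integer polynomials. By Lemma \ref{types}, the others are roots of the polynomials of Proposition \ref{aux}. We find the roots of all these polynomials in $L$ and keep those for which $\lambda$ and $1-\lambda$ are $S_L$--units.
\end{proof}

\section{Running Time}

\subsection{The algorithm}

We define
\begin{equation}\label{tau}
\tau=\max_{\delta\in\mathcal U,\ \zeta\in\bmu_6}|\Cl(M_{\delta,\zeta})[\ell_\zeta]|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}]
(i) For each $\delta\in\mathcal U$ we do the following.
\begin{enumerate}[(1)]
\item Count the primes of norm at most $B$ in the six fields $M_{\delta,\zeta}$, and choose a field $M$ as in Proposition \ref{smallprimes}.
\item List $M(\Sigma,\ell)$ by Theorem \ref{selmer}, where $\ell=\ell_\zeta$ and $\Sigma$ is the set of primes above $S'$.
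\item For each listed $\alpha$, apply Theorem \ref{solver} to $L_\alpha$ and its primes above $S'$, with height bound $H+O(1)$. Record the values $J_\zeta(\lambda)$ which lie in $K$.
\end{enumerate}
We sort the recorded values to remove repetitions, and apply Proposition \ref{models} to each.

Since $J_\zeta$ is fixed and non--constant, $h(\lambda)\leq h(J_\zeta(\lambda))+O(1)$. So by Proposition \ref{models} and Theorem \ref{descent}, every curve with $h(j)\leq H$ is found unless step (2) fails for some $\delta$. This has probability at most $|\mathcal U|e^{-B}\leq1/N$.

The fields $M$ and $L_\alpha$ have bounded degree and are generated by boundedly many numbers of height $O(\log N)$. So they have defining polynomials with coefficients $N^{O(1)}$, and their rings of integers and primes above $S'$ are found in expected time $B^{O(1)}$. By (\ref{selsize}) there are at most $2^{O(s+1)}\tau$ pairs $(\delta,\alpha)$, and each costs $2^{O(s)}(HB)^{O(1)}$.

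(ii) The field $K(E[2])$ has degree at most $6[K:\QQ]$ and discriminant $N^{O(1)}$. By Minkowski's theorem it has a monic defining polynomial over $\ZZ$ with coefficients $N^{O(1)}$. We run through all irreducible polynomials of this size and all embeddings of $K$ in the fields they define. In each case we apply Theorem \ref{solver} to the primes above $S'$, with the bound $H=N^{O(1)}$ of Proposition \ref{heights}. We finish with (\ref{jl}) and Proposition \ref{models}. The total time is $N^{O(1)}$, because $2^s\leq N$.
\end{proof}

Under the extended Riemann hypothesis the completeness of the list in (i) can be certified. The primes of norm at most $12(\log D_M)^2\leq B$ then generate the class group \cite{Bac}. So in Theorem \ref{selmer} the space $V$ is the group of $T$--units modulo $\ell$--th powers, whose dimension is known, and we can run trials until that dimension is reached.

\subsection{The number of equations}

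It remains to bound $\tau$. The estimate we need is the one asked for by Brumer and Silverman \cite{BS}. It is only a tool here, and we claim no priority for it, but we include a complete deduction from Theorem \ref{vojta}.

\begin{proposition}\label{torsion}
Fix $n$, a prime $\ell$ and $\varepsilon>0$. Then $|\Cl(M)[\ell]|\ll D_M^\varepsilon$ for all fields $M$ of degree $n$.
\end{proposition}

We first put Vojta's inequality in a form which does not mention a compactification. For a place $v$ let $\rho_v(a)=|a|_v$ if $v$ is infinite, and $\rho_v(a)=\max(1,|a|_v)^2$ if $v$ is finite.

\begin{lemma}\label{jac}
Let $Y$ be a geometrically irreducible affine variety of dimension $e$ over a number field $k_0$. Let $\Phi$ be a finite set of non--zero regular functions which generate its function field. Given $r$ and $\eta>0$, there are a smooth dense open set $U\subset Y$, on which no $\phi\in\Phi$ vanishes, and a constant $c$ with the following property. If $[F:k_0]\leq r$, $P\in U(F)$, and $0\neq w\in\bigwedge^eT_PY$ is defined over $F$, then
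\begin{equation}\label{jacineq}
\sum_v\nu_v\max_{\phi_1,\dots,\phi_e\in\Phi}\log\frac{|(d\phi_1\wedge\dots\wedge d\phi_e)(w)|_v}{\prod_i\rho_v(\phi_i(P))}\leq d(F)+\eta\sum_{\phi\in\Phi}h(\phi(P))+c.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth projective model $W$ on which every $\phi\in\Phi$ is a morphism to $\PP^1$, with all zeros and poles contained in a normal crossings divisor $\Gamma$. The bundle $A=\bigotimes\phi^*\OO(1)$ is big, and $h_A=\sum h\circ\phi+O(1)$. Give $K_W$ an adelic metric, so that $h_{K_W}(P)=\sum_v\nu_v\log\|w\|_v$ for the dual norms. Let $\Lambda_v$ be Weil functions for $\Gamma$. The truncated counting function is at most $\sum_{v\nmid\infty}\nu_v\Lambda_v+O(1)$. So on a dense open set Theorem \ref{vojta} gives
$$\sum_v\nu_v\log\|w\|_v+\sum_{v\mid\infty}\nu_v\Lambda_v(P)\leq d(F)+\eta\,h_A(P)+O(1).$$

The form $\bigwedge d\phi_i/\phi_i$ is a global section of $K_W+\Gamma$. Hence at an infinite place the maximum in (\ref{jacineq}) is at most $\log\|w\|_v+\Lambda_v(P)+O(1)$. At a finite place, $\rho_v(t)$ is the norm of $dt$ for the standard metric on $K_{\PP^1}$. Pulling back forms along $W\to(\PP^1)^e$ shows that the maximum is at most $\log\|w\|_v+c_v$. Here $c_v$ depends only on the place of $k_0$ below $v$ and is $0$ for almost all places. Summing over $v$ proves the lemma.
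\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
Suppose that, for some $0<\kappa<1/2$, a sequence of fields $M$ with $D=D_M\to\infty$ satisfies $|\Cl(M)[\ell]|\geq D^{10n\kappa}$. Let $\sigma_1,\dots,\sigma_n$ be the embeddings of $M$ in $\Qb\subset\mathbb C$, let $\fd$ be the different, and put $R=D^{1+1/2n}$. In this proof, implied constants depend only on $n$ and $\ell$ unless we say otherwise.

\medskip\noindent\emph{Step 1: a cluster of points.}
For each class in $\Cl(M)[\ell]$ choose an ideal $\fa$ and a generator $\theta$ of $\fa^\ell$. Put $\|\gamma\|=\max_j|\sigma_j\theta|^{1/\ell}|\sigma_j\gamma|$. Call an integral ideal $\fq$ \emph{bad} for the class if $\fq\fa^{-1}$ contains some $\gamma\neq0$ with $\|\gamma\|\leq RD^{-\kappa}$. By Lemma \ref{box} there are $O(D^{n-n\kappa})$ such $\gamma$ in $\fa^{-1}$. Each ideal $\gamma\fa$ has norm at most $R^n$, and so has $D^{o(1)}$ divisors. Hence at most $D^{n-n\kappa+o(1)}$ ideals are bad for a given class.

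The convexity bound for $\zeta_M$ gives
$$\sum_{\Nm\fq\leq Q}\left(1-\frac{\Nm\fq}Q\right)^n=\frac Q{n+1}\operatorname*{Res}_{z=1}\zeta_M(z)+O(Q^{1/2}D^{1/4+o(1)}),$$
and the residue is $D^{o(1)}$ by the Brauer--Siegel theorem. So there are at least $D^{n-o(1)}$ ideals of norm at most $D^n$. By averaging, one of them, $\fq$, is bad for at most half of the classes.

For each of the remaining classes, Minkowski's theorem gives $0\neq\gamma\in\fq\fa^{-1}$ with $\|\gamma\|\ll R$. Put $\alpha=\theta\gamma^\ell$ and $\fb=\gamma\fa\subset\fq$, so that $(\alpha)=\fb^\ell$. Choose $\xi\in\Qb^n$ with $\xi_j^\ell=\sigma_j\alpha$. The $\xi_j$ are algebraic integers whose conjugates are $O(R)$. Since $\xi_1$ determines the class, different classes have different $\xi_1$.

A ball of radius $O(R)$ in $\mathbb C^n$ is covered by $O(D^{6n\kappa})$ sets of diameter $RD^{-3\kappa}$. One of these contains a set $\Xi$ of our vectors with $|\Xi|\to\infty$. An automorphism of $\Qb$ permutes the $\sigma_j$, and so permutes the $\xi_j$ in the same way up to $\ell$--th roots of unity. Therefore:
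\begin{enumerate}
\item[(A)] for $\xi,\xi'\in\Xi$, $v\mid\infty$ and each $j$, there is $\zeta\in\bmu_\ell$ with $|\xi_j-\zeta\xi'_j|_v\leq RD^{-3\kappa}$.
\end{enumerate}

\noindent\emph{Step 2: linear forms.}
Fix $\xi\in\Xi$. As $\fq$ is not bad, the lattice $\fq\fb^{-1}=\gamma^{-1}\fq\fa^{-1}$ has first minimum at least $RD^{-\kappa}$ for the norm $\max_j|\xi_j\sigma_j(\cdot)|$. By the transference theorem its dual $\fb\fq^{-1}\fd^{-1}$ contains independent elements $\vartheta_1,\dots,\vartheta_n$ with $|\sigma_j\vartheta_t/\xi_j|\ll D^\kappa/R$. The linear forms
$$f_t(x)=\sum_j\frac{\sigma_j\vartheta_t}{\xi_j}\,x_j\qquad(1\leq t\leq n)$$
are independent, and:
\begin{enumerate}
\item[(B)] at every infinite place the coefficients of the $f_t$ are $O(D^\kappa/R)$.
\end{enumerate}
Let $\omega_1,\dots,\omega_n$ be a reduced $\ZZ$--basis of $\fq^{-1}\fd^{-1}$. It has height $O(\log D)$ and does not depend on $\xi$. For $\boldsymbol\zeta\in\bmu_\ell^n$ put $g_{t,\boldsymbol\zeta}(x)=\sum_j\sigma_j(\omega_t)\,\zeta_jx_j$. We claim:
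\begin{enumerate}
\item[(C)] for every finite $v\nmid\ell$ there is $\boldsymbol\zeta$ such that all $g_{t,\boldsymbol\zeta}(\xi)$ are $v$--integral, and each $f_t$ is a combination of $g_{1,\boldsymbol\zeta},\dots,g_{n,\boldsymbol\zeta}$ with $v$--integral coefficients. For $v\mid\ell$ the same holds with these values and coefficients of absolute value $O(1)$.
\end{enumerate}

Let $v\mid p\neq\ell$, and let $\mathcal W$ be the ring of integers of $\QQ_p^{\rm ur}$. In $M\otimes\QQ_p^{\rm ur}$ the valuations of $\alpha$ are divisible by $\ell$, and every unit is an $\ell$--th power. So $\alpha=\beta^\ell$ for a generator $\beta$ of $\fb\otimes\mathcal W$. Embed $\Qb$ in $\Qb_p$ by $v$, extend the $\sigma_j$ linearly, and define $\zeta_j$ by $\sigma_j\beta=\zeta_j\xi_j$. Then $g_{t,\boldsymbol\zeta}(\xi)=\Tr(\omega_t\beta)\in\mathcal W$, because $\omega_t\beta\in\fd^{-1}\otimes\mathcal W$. Also $f_t(x)=\sum_j\sigma_j(\vartheta_t/\beta)\zeta_jx_j$, and $\vartheta_t/\beta$ is a $\mathcal W$--combination of $\omega_1,\dots,\omega_n$.

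For $v\mid\ell$ take all $\zeta_j=1$. The values are the sums $\sum_j\sigma_j(\omega_t)\xi_j$. The coefficients are the sums $\sum_j\sigma_j(\vartheta_t\omega^*_{t'})/\xi_j$, where $(\omega^*_{t'})$ is the dual basis of $\fq$. The $j$--th term of each sum has absolute value at most $|\sigma_j\fd^{-1}|_v$. This is $O(1)$, because the valuations of $\fd$ are bounded in terms of $n$. This proves (C).

\medskip\noindent\emph{Step 3: a tower of varieties.}
Call a sequence of points \emph{generic} in an irreducible variety if each proper closed subset contains only finitely many terms. Any sequence in an affine space over $\Qb$ has a subsequence which is generic in some irreducible subvariety: take a minimal closed set containing infinitely many terms.

For each $M$ choose $\xi^{(0)}\in\Xi$, and let $P_0=((\sigma_j\omega_t)_{j,t},\xi^{(0)})\in\Qb^{n^2+n}$. Passing to a subsequence, we assume that the $P_0$ are generic in a variety $Y_0$. Let $m$ be a large integer, to be fixed below. For $i=1,\dots,m$ we choose $\xi^{(i)}\in\Xi$ and a further subsequence so that the points $P_i=(P_{i-1},\xi^{(i)})$ are generic in a variety $Y_i$ with
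$$e_i:=\dim Y_i-\dim Y_{i-1}\geq1.$$

To do so, enumerate the polynomials $G_1,G_2,\dots$ over $\Qb$ in the coordinates of $P_{i-1}$ and one more variable $x$. Since $|\Xi|\to\infty$, we can choose $\xi^{(i)}$ so that $\xi^{(i)}_1$ is not a root of any non--zero polynomial $G_a(P_{i-1},x)$ with $a\leq a(M)$, where $a(M)\to\infty$. Pass to a generic subsequence. The projection $Y_i\to Y_{i-1}$ is dominant, and the coordinate $x^{(i)}_1$ is transcendental over the function field of $Y_{i-1}$.

\medskip\noindent\emph{Step 4: the contradiction.}
Let $\Phi$ consist of those of the following functions which do not vanish identically on $Y_m$: the coordinates, the differences $x^{(i)}_j-\zeta x^{(0)}_j$, and the $g_{t,\boldsymbol\zeta}(x^{(i)})$. The last are regarded as polynomials in $x^{(i)}$ and the coordinates of $Y_0$. Let $k_0$ be a field of definition for the tower and for $\Phi$. Let $F$ be generated by $k_0$, $\bmu_\ell$, the conjugates of $M$ and all the $\xi^{(i)}_j$. Its degree is bounded along the sequence.

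The normal closure $\tilde M$ has $d(\tilde M)\leq n\,d(M)=\log D$. Adjoining the $\xi_j^{(i)}$ ramifies only above $\ell$, because each $(\alpha)$ is an $\ell$--th power. So $d(F)\leq\log D+O_m(1)$, where $O_m$ may depend on all the choices in Step 3. All the $h(\phi(P_m))$ are $O(\log D)$. With $\eta$ small in terms of $m$, the right side of (\ref{jacineq}) at $P_m$ is therefore at most $2\log D+O_m(1)$.

For large $D$, the point $P_m$ lies in the set $U$ of Lemma \ref{jac}, each $Y_i$ is smooth at $P_i$, and the projections are submersive there. Let $\mathcal T_0$ be the tangent space of $Y_0$ at $P_0$. For $i\geq1$ let $\mathcal T_i\subset F^n$ be the tangent space of the fibre of $Y_i\to Y_{i-1}$ at $P_i$, which has dimension $e_i$. Put $e_0=\dim Y_0$.

Choose $e_0$ coordinates whose differentials are independent on $\mathcal T_0$. For $i\geq1$ choose $e_i$ of the forms $f_t$ attached to $\xi^{(i)}$ which are independent on $\mathcal T_i$. In each case let $w_i\in\bigwedge^{e_i}\mathcal T_i$ be the element on which their wedge product is $1$. Lifting to $Y_m$ gives $w=w_0\wedge\dots\wedge w_m$.

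At each place we choose $e_i$ functions on $Y_i$ for every $i$. The Jacobian matrix is then block triangular, so the quotient in (\ref{jacineq}) is a product of one factor for each $i$. For $i=0$ we always use the chosen coordinates. Their total contribution is at least $-2\sum h(\phi(P_0))\geq-c_0\log D$, where $c_0$ does not depend on $m$. Now let $i\geq1$.

If $v$ is finite and $v\nmid\ell$, take $\boldsymbol\zeta$ from (C). Some wedge product of $e_i$ of the forms $g_{t,\boldsymbol\zeta}$ has absolute value at least $1$ on $w_i$, and the values of these functions are integral. So the factor is at least $1$. For $v\mid\ell$ it is $\gg1$ in the same way.

If $v$ is infinite, (B) shows that some wedge product of $e_i$ of the $dx^{(i)}_j$ has absolute value $\gg(RD^{-\kappa})^{e_i}$ on $w_i$. For these $j$ we use the differences $x^{(i)}_j-\zeta x_j^{(0)}$ given by (A), which have the same differentials on $\mathcal T_i$. The factor is $\gg D^{2\kappa e_i}\geq D^{2\kappa}$.

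The weights $\nu_v$ sum to $1$ over $v\mid\infty$, and also over $v\mid\ell$. Hence (\ref{jacineq}) gives
$$(2\kappa m-c_0)\log D\leq2\log D+O_m(1).$$
If $m$ is fixed with $2\kappa m>c_0+2$, this fails for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Run the algorithm of Theorem \ref{second}(i) with the computable bound $H=O(\log N)$ of Proposition \ref{heights}. The fields $M_{\delta,\zeta}$ have bounded degree and discriminant $N^{O(1)}$, so $\tau=N^{o(1)}$ by Proposition \ref{torsion}. The factors $2^{O(s)}$ and $(HB)^{O(1)}$ are also $N^{o(1)}$.
\end{proof}

The constant in Proposition \ref{torsion} is ineffective. It enters only the analysis of the running time, and the algorithm does not use it.

\section{Examples}

For $K=\QQ$, and for the fields $\QQ(\sqrt{-1})$ and $\QQ(\sqrt5)$ considered in \cite{Kou}, the six primes may be taken to be $7,13,19,31,37,43$. Over $\QQ$, Theorem \ref{main} has the following consequences.

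\begin{corollary}
Each of the following sets can be computed, with probability of error at most $1/4$, in the expected time stated.
\begin{enumerate}[(i)]
\item The elliptic curves over $\QQ$ of a given conductor $q$, in time $q^{o(1)}$.
\item The elliptic curves over $\QQ$ of conductor at most $X$, in time $X^{1+o(1)}$.
\item The integer solutions of $y^2=x^3+a$, for a given integer $a\neq0$, in time $|a|^{o(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), factor $q$, apply Theorem \ref{main} to its prime divisors, and compute conductors by Tate's algorithm. For (ii), do this $O(\log X)$ times for each $q\leq X$ and merge the lists. For (iii), a solution gives the curve (\ref{model}) with $(c_4,c_6)=(x,y)$. It has good reduction at the primes not dividing $6a$, and its invariant $j=-1728x^3/a$ determines $x$.
\end{proof}

For comparison, the output in (ii) has $\asymp X^{5/6}$ curves \cite{JOP}.

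\end{document}
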